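\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\OP}{\mathcal{O}_{\mathbf{P}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title[Pivotal limits for the block max-min estimator]{Pivotal limit distribution theory for the block max-min estimator in multiple isotonic regression}
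\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limit distribution theory, confidence interval, multiple isotonic regression, Brownian sheet, max-min problem}

\begin{abstract}
In multiple isotonic regression, the block max-min estimator $\hat f_n^-(x_0)$ is the average response over a data-driven rectangle. Deng, Han and Zhang \cite{DHZ} obtained a pivotal limit for the mean of the max-min and min-max estimators, normalized through a rectangle that takes one vertex from each. They conjectured that the max-min estimator alone, normalized by the number $N^-$ of design points in its own rectangle, is also asymptotically pivotal:
\[
\sqrt{N^-}\big(\hat f_n^-(x_0)-f_0(x_0)\big)\rightsquigarrow\sigma\cdot\LL^-_{\bm\alpha}.
\]
We prove this conjecture in every dimension, for all the smoothness levels $\bm\alpha$ and designs that it covers. Both the conjecture and their theorem follow from the joint convergence of the two estimators and all four optimal vertices. We establish this convergence for general local shapes of $f_0$ and for heteroscedastic errors that may depend on the covariates. The pivotal laws are absolutely continuous and sub-Gaussian uniformly in $\bm\alpha$, which lowers the adaptive critical value from order $\log^{(d+2)/4}(1/\delta)$ to the sharp order $\log^{1/2}(1/\delta)$. The main step is to show that the max-min problem for white noise averages over rectangles almost surely has a unique inner minimizer at its outer maximizer.
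\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Monotonicity allows a regression function to be estimated without a bandwidth, and one would like confidence intervals (CIs) with the same property. Three lines of work bear on the present paper.
\begin{itemize}
\item (\emph{Limit distributions}) The block estimators of a multivariate isotonic function were introduced in \cite{FLN} and studied in \cite{DZ}. Their pointwise limits, which involve partial derivatives of the truth, were found in \cite{HZ}. In one dimension, \cite{MSK} obtains limits for general local shapes and for errors that depend on the covariate.
\item (\emph{Normalization by block size}) Deng, Han and Zhang \cite{DHZ} discovered that the size of a data-driven block cancels the unknown derivatives. The idea has since been carried to convex models \cite{DHS} and to additive monotone models on a lattice \cite{Ren}. In both cases the local problem is univariate.
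\item (\emph{Other methods of inference}) These include likelihood ratio intervals in one dimension \cite{BW}, multivariate credible intervals \cite{WG}, and multiscale confidence bands \cite{DMS}.
\end{itemize}

We observe $Y_i=f_0(X_i)+\xi_i$, $1\le i\le n$, where $X_i\in[0,1]^d$ and $f_0$ is nondecreasing in each coordinate. Fix $x_0\in(0,1)^d$, and write $\bar Y|_{[u,v]}$ for the average of the responses with $u\le X_i\le v$. The block max-min and min-max estimators are
\begin{align}\label{def:est}
\hat f_n^-(x_0)\equiv\max_{u\le x_0}\min_{v\ge x_0}\bar Y|_{[u,v]},\qquad
\hat f_n^+(x_0)\equiv\min_{v\ge x_0}\max_{u\le x_0}\bar Y|_{[u,v]},
\end{align}
where $u,v\in[0,1]^d$ and the inner optimization is restricted to blocks containing a design point.

An \emph{optimal pair} for a nested problem of this kind consists of an optimizer of the outer problem and an optimizer of the inner problem at that outer point. Let $(\hat u^-,\hat v^-)$ and $(\hat u^+,\hat v^+)$ be any measurable choices of optimal pairs in \eqref{def:est}. Put
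\[
\hat B^\mp\equiv[\hat u^\mp,\hat v^\mp],\qquad \hat B^\circ\equiv[\hat u^-,\hat v^+],\qquad \hat f_n^\circ\equiv(\hat f_n^-+\hat f_n^+)/2.
\]
For $\bullet\in\{-,+,\circ\}$, let $N^\bullet$ be the number of design points in $\hat B^\bullet$.

For i.i.d.\ errors of variance $\sigma^2$ that are independent of the design, the main theorem of \cite{DHZ} states that
\begin{align}\label{eqn:DHZ}
\sqrt{N^\circ}\big(\hat f_n^\circ(x_0)-f_0(x_0)\big)\rightsquigarrow\sigma\cdot\LL^\circ_{\bm\alpha}.
\end{align}
Here $\bm\alpha$ lists the orders of the first non-vanishing partial derivatives of $f_0$ at $x_0$, and the limit does not depend on the values of those derivatives. The block $\hat B^\circ$ is a hybrid of the two \emph{outer} optimizers. It requires both problems in \eqref{def:est} to be solved, and neither estimator need be the average over it. Conjecture 1 of \cite{DHZ} asserts that one estimator and its own block suffice:
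\begin{align}\label{eqn:conj}
\sqrt{N^-}\big(\hat f_n^-(x_0)-f_0(x_0)\big)\rightsquigarrow\sigma\cdot\LL^-_{\bm\alpha}.
\end{align}
For $d=1$ this reduces to \eqref{eqn:DHZ}. To our knowledge it has remained open for every $d\ge2$.

We prove \eqref{eqn:conj} and strengthen \eqref{eqn:DHZ} in the following ways.
\begin{enumerate}
\item The two estimators and all four vertices converge jointly (Theorem \ref{thm:joint}). This gives pivotal limits for all three blocks (Theorem \ref{thm:pivot}), and the conjecture in full (Corollary \ref{cor:conj}).
\item The errors may be heteroscedastic and may depend on the covariates, which answers the question in \cite[Remark 1]{DHZ}. The local shape of $f_0$ need not be additive or polynomial.
\item The limits are absolutely continuous, and their tails are sub-Gaussian uniformly in $\bm\alpha$ (Proposition \ref{prop:law}). The bound $\exp(-t^{4/(d+2)}/C)$ of \cite[Proposition 2]{DHZ} becomes $\exp(-t^2/C)$, and this exponent is sharp.
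\end{enumerate}

The obstacle to \eqref{eqn:conj} is the uniqueness of the \emph{inner} optimizer in the Gaussian limit problem. At a fixed outer point, uniqueness is classical \cite[Lemma 2.6]{KP}. The outer maximizer is not a typical point, however, and maximizing a minimum tends to produce ties. For example, $\min\{g,-g\}$ is largest exactly where its two branches agree, and the tie survives small smooth perturbations. Theorem \ref{thm:unique} shows that the roughness of white noise rules out such ties.

Section \ref{sec:CI} gives the limit theory and the resulting CIs. Section \ref{sec:unique} states the uniqueness theorem and explains its proof. All proofs are in the Appendix.

\subsection{Notation}

Products, quotients and inequalities of vectors are coordinatewise. We write $e_k$ for the $k$-th unit vector, $\bm 1$ for the vector of ones, and $\abs{A}$ for the volume of $A$. A box is a product of intervals. A \emph{white noise with variance density $q$} is a centered Gaussian process with $\mathrm{Cov}(W(A),W(A'))=\int_{A\cap A'}q$. On boxes we use the version that is continuous in the vertices. The symbol $\rightsquigarrow$ denotes weak convergence. Constants $C$ may change between occurrences, and $a\lesssim b$ means $a\le Cb$. Results of \cite{DHZ,HZ} are numbered as in their arXiv versions.

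\section{Confidence interval: A single block}\label{sec:CI}

\subsection{Assumptions and the limit problem}

The first assumption describes $f_0$ through its local rescaling, as is done for $d=1$ in \cite{MSK}. It allows $f_0$ to depend on $n$.

\begin{assumption}\label{as:f}
The function $f_0$ is coordinatewise nondecreasing. There are $s\in\{0,\dots,d\}$, positive numbers $\omega_n\to0$, and vectors $r_n>0$ with $r_{n,k}\to0$ for $k\le s$ and $r_{n,k}=1$ for $k>s$, such that
\[
\psi_n(z)\equiv\omega_n^{-1}\big(f_0(x_0+r_nz)-f_0(x_0)\big)\to\psi(z)
\]
uniformly on compact subsets of $D\equiv\R^s\times\prod_{k>s}[-x_{0,k},1-x_{0,k}]$. The limit $\psi$ is continuous, and $\psi(z+te_k)\to\pm\infty$ as $t\to\pm\infty$ for all $z\in D$ and $k\le s$.
\end{assumption}

\begin{assumption}\label{as:X}
One of the following holds.
\begin{itemize}
\item (\emph{Random design}) The $X_i$ are i.i.d.\ with a density $\pi$ bounded away from $0$ and $\infty$ on $[0,1]^d$, and $n\omega_n^2\prod_kr_{n,k}\to1$. In this case put $\kappa\equiv1$.
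\item (\emph{Lattice design}) The design contains $x_0$ and is a product of $d$ grids in $[0,1]$, the $k$-th having $n_k$ points at spacing $1/n_k$. (Here $n$ serves only as an index.) For some $\kappa\in\{1,\dots,d\}$ we have $n_kr_{n,k}\to0$ for $k<\kappa$, $n_kr_{n,k}\to\infty$ for $k\ge\kappa$, and $\omega_n^2\prod_{k\ge\kappa}n_kr_{n,k}\to1$. In this case put $\pi\equiv1$.
\end{itemize}
\end{assumption}

In a lattice design we take the vertices in \eqref{def:est} on the lattice. This changes neither the estimators nor the numbers $N^\bullet$.

\begin{assumption}\label{as:xi}
The pairs $(X_i,\xi_i)$ are independent, with $\E[\xi_i|X_i]=0$ and $\E[\xi_i^2|X_i]=\sigma^2(X_i)$ for a bounded function $\sigma$. For a deterministic $\epsilon(M)$ tending to $0$ as $M\to\infty$, we have $\E[\xi_i^2\bm 1_{\abs{\xi_i}>M}|X_i]\le\epsilon(M)$. Both $\pi$ and $\sigma$ are continuous and positive at each point of
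\[
\Sigma\equiv\{x\in[0,1]^d:x_k=x_{0,k}\text{ for }k\le s\}.
\]
\end{assumption}

To define the limit, put $m\equiv d-\kappa+1$ and regard $D_\kappa\equiv\{z\in D:z_k=0\text{ for }k<\kappa\}$ as a subset of $\R^m$, with coordinates $\kappa,\dots,d$. For $z\in D_\kappa$ let
\[
\bar z\equiv x_0+(0,\dots,0,z_{s+1},\dots,z_d),\qquad p(z)\equiv\pi(\bar z),\qquad q(z)\equiv\pi(\bar z)\sigma^2(\bar z).
\]
Let $W$ be a white noise on $D_\kappa$ with variance density $q$, and set
\begin{align}\label{def:V}
V(g,h)\equiv\frac{W([-g,h])+\int_{[-g,h]}\psi p}{\int_{[-g,h]}p}.
\end{align}
With $\mathscr G\equiv\{g>0:-g\in D_\kappa\}$ and $\mathscr H\equiv\{h>0:h\in D_\kappa\}$, define
\begin{align}\label{def:C}
\CC^-\equiv\sup_{g\in\mathscr G}\inf_{h\in\overline{\mathscr H}}V(g,h),\qquad
\CC^+\equiv\inf_{h\in\mathscr H}\sup_{g\in\overline{\mathscr G}}V(g,h),
\end{align}
and $\CC^\circ\equiv(\CC^-+\CC^+)/2$. By continuity, taking closures in the inner problems does not affect these values.

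\subsection{Pivotal limit distribution theory}

Write $\hat u^\mp=x_0-r_n\hat g^\mp$ and $\hat v^\mp=x_0+r_n\hat h^\mp$.

\begin{theorem}\label{thm:joint}
Suppose Assumptions \ref{as:f}--\ref{as:xi} hold. Almost surely, the two problems in \eqref{def:C} have unique optimal pairs $(g^-,h^-)$ and $(g^+,h^+)$. The coordinates $k<\kappa$ of $\hat g^\mp$ and $\hat h^\mp$ vanish with probability tending to one. With those coordinates deleted,
\[
\Big(\omega_n^{-1}\big(\hat f_n^\mp(x_0)-f_0(x_0)\big),\hat g^\mp,\hat h^\mp\Big)\rightsquigarrow(\CC^\mp,g^\mp,h^\mp),
\]
jointly for the two signs. Moreover, with $R^\mp\equiv[-g^\mp,h^\mp]$ and $R^\circ\equiv[-g^-,h^+]$, we have jointly for $\bullet\in\{-,+,\circ\}$ that $\omega_n^2N^\bullet\rightsquigarrow\int_{R^\bullet}p$ and
\begin{align}\label{eqn:general}
\sqrt{N^\bullet}\big(\hat f_n^\bullet(x_0)-f_0(x_0)\big)\rightsquigarrow\Big(\int_{R^\bullet}p\Big)^{1/2}\CC^\bullet.
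\end{align}
\end{theorem}

Let $\LL^\bullet(\psi)$ denote the limit in \eqref{eqn:general} when $p=q=1$. Given $\alpha_\kappa,\dots,\alpha_s\in(0,\infty)$, call $\psi$ \emph{$\bm\alpha$-homogeneous} if on $D_\kappa$ it depends only on $z_\kappa,\dots,z_s$ and
\[
\psi(y^{1/\alpha_\kappa}z_\kappa,\dots,y^{1/\alpha_s}z_s)=y\,\psi(z_\kappa,\dots,z_s),\qquad y>0.
\]
The standard example is $\psi_{\bm\alpha}(z)\equiv\sum_{k=\kappa}^s(\alpha_k+1)\sgn(z_k)\abs{z_k}^{\alpha_k}$. We put $\LL^\bullet_{\bm\alpha}\equiv\LL^\bullet(\psi_{\bm\alpha})$. Thus $\LL^-_{\bm\alpha}=\abs{R^-}^{1/2}V(g^-,h^-)$ for
\[
V(g,h)=\frac{W([-g,h])}{\prod_{k=\kappa}^d(g_k+h_k)}+\sum_{k=\kappa}^s\frac{h_k^{\alpha_k+1}-g_k^{\alpha_k+1}}{g_k+h_k},
\]
which is the process $\mathbb V_{\bm\alpha}$ of \cite{DHZ}. As there, the notation suppresses $\kappa$ and the known coordinates $x_{0,k}$, $k>s$. Following \cite{DHZ}, we estimate the variance within the block:
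\[
\hat\sigma_\bullet^2\equiv\frac1{N^\bullet}\sum_{X_i\in\hat B^\bullet}\big(Y_i-\hat f_n^\bullet(x_0)\big)^2.
\]

\begin{theorem}\label{thm:pivot}
Suppose Assumptions \ref{as:f}--\ref{as:xi} hold, $\psi$ is $\bm\alpha$-homogeneous, and $\pi$ and $\sigma$ are constant on $\Sigma$. (The last condition is automatic when $s=d$.) Then, jointly for $\bullet\in\{-,+,\circ\}$,
\[
\sqrt{N^\bullet}\big(\hat f_n^\bullet(x_0)-f_0(x_0)\big)\rightsquigarrow\sigma(x_0)\cdot\LL^\bullet(\psi),\qquad\hat\sigma_\bullet\to_p\sigma(x_0).
\]
The joint law of the $\LL^\bullet(\psi)$ is unchanged when $\psi$, or any of its arguments $z_\kappa,\dots,z_s$, is multiplied by a positive constant. In particular, if $\psi(z)=\sum_{k=\kappa}^sb_k\sgn(z_k)\abs{z_k}^{\alpha_k}$ on $D_\kappa$, the limit is $\sigma(x_0)\cdot\LL^\bullet_{\bm\alpha}$ for all $b_k>0$.
\end{theorem}

We now recall the setting of \cite[Theorem 1]{DHZ}, in which the conjecture is posed.
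\begin{itemize}
\item[(S1)] There are positive integers $\alpha_1,\dots,\alpha_s$, and $\alpha_k=\infty$ for $k>s$. For $k\le s$, the first non-vanishing derivative of the isotonic function $f_0$ at $x_0$ in coordinate $k$ has order $\alpha_k$. For every $L$, on the set where $\abs{x_k-x_{0,k}}\le L\omega^{1/\alpha_k}$ for all $k$, the function $f_0$ is within $o(\omega)$, as $\omega\downarrow0$, of its Taylor polynomial in the first $s$ variables over the multi-indices with $\sum_kj_k/\alpha_k\le1$.
\item[(S2)] The errors are i.i.d.\ with mean zero and variance $\sigma^2\in(0,\infty)$, and independent of the design. The design is either uniform random or a lattice with $n_k=\lfloor n^{\beta_k}\rfloor$, where $\beta_k>0$, $\sum_k\beta_k=1$ and $\alpha_k\beta_k$ is nondecreasing in $k$. In the lattice case,
\[
\vartheta_\ell\equiv\sum_{k=\ell}^d\beta_k\Big/\Big(2+\sum_{k=\ell}^s\alpha_k^{-1}\Big)
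\]
has a unique maximizer $\ell=\kappa$.
\item[(S3)] The mixed derivatives of $f_0$ at $x_0$ of critical order, $\sum_kj_k/\alpha_k=1$, vanish. There are none if $\alpha_1,\dots,\alpha_s$ are pairwise coprime.
\end{itemize}

\begin{corollary}[Conjecture 1 of \cite{DHZ}]\label{cor:conj}
Under \textup{(S1)} and \textup{(S2)}, Theorem \ref{thm:pivot} applies with a polynomial $\psi$. If \textup{(S3)} also holds, then \eqref{eqn:conj} holds, jointly with its min-max analogue and with \eqref{eqn:DHZ}.
\end{corollary}

In the case of most practical interest, Theorem \ref{thm:pivot} says that the ordinary $t$-statistic of the responses in the max-min block is asymptotically pivotal.

\begin{corollary}\label{cor:simple}
Let the isotonic function $f_0$ be differentiable at $x_0$, with all partial derivatives positive. Let the $X_i$ be i.i.d.\ with a density bounded away from $0$ and $\infty$, and let Assumption \ref{as:xi} hold with $\Sigma=\{x_0\}$. Then
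\[
\sqrt{N^-}\big(\hat f_n^-(x_0)-f_0(x_0)\big)\big/\hat\sigma_-\rightsquigarrow\LL^-_{\bm 1}.
\]
\end{corollary}

\begin{remark}
In \cite{DHZ} the max-min block is described as any block whose average equals $\hat f_n^-(x_0)$. If the errors have continuous conditional laws, different sets of design points have different averages almost surely, and this gives our $N^-$. For errors with atoms we read the conjecture as concerning optimal pairs, and every way of breaking ties among them is allowed.

Also, the volume in $\LL^\circ_{\bm\alpha}$ is a product over $\kappa\le k\le d$. The display in \cite[Theorem 1]{DHZ} stops the product at $s$. The two agree in the case $s=d$ whose proof is written out there, but for $s<d$ the remaining sides also contribute to $N^\circ$.
\end{remark}

\subsection{Confidence interval}

To calibrate a CI we need continuity and tail bounds for the limit laws.

\begin{proposition}\label{prop:law}
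Let $\bullet\in\{-,+,\circ\}$.
\begin{enumerate}
\item The limit in \eqref{eqn:general} is absolutely continuous.
\item There is $C=C(d,x_0)$ such that, for all $t>0$,
\[
C^{-1}e^{-Ct^2}\le\sup_{\bm\alpha}\Prob\big(\abs{\LL^\bullet_{\bm\alpha}}>t\big)\le Ce^{-t^2/C}.
\]
The supremum is over all $s,\kappa$ and all real $\alpha_\kappa,\dots,\alpha_s\ge1$.
\item The upper bound in \textup{(2)} also holds for $\LL^\bullet(\psi)$, with $C=C(d,x_0,\bar\alpha)$, for every polynomial $\psi$ that arises under \textup{(S1)} and \textup{(S2)} with $\alpha_1,\dots,\alpha_s\le\bar\alpha$.
\end{enumerate}
\end{proposition}

Consider the intervals
\[
\mathcal I_n^\bullet(c)\equiv\Big[\hat f_n^\bullet(x_0)-c\,\hat\sigma_\bullet/\sqrt{N^\bullet},\ \hat f_n^\bullet(x_0)+c\,\hat\sigma_\bullet/\sqrt{N^\bullet}\Big].
\]
The next statement is immediate from Theorems \ref{thm:joint} and \ref{thm:pivot} and Proposition \ref{prop:law}.

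\begin{corollary}\label{cor:CI}
Under the conditions of Theorem \ref{thm:pivot}, for every $c>0$,
\[
\Prob\big(f_0(x_0)\in\mathcal I_n^\bullet(c)\big)\to\Prob\big(\abs{\LL^\bullet(\psi)}\le c\big),
\]
and $\omega_n^{-1}\abs{\mathcal I_n^\bullet(c)}$ has a positive finite weak limit. For each $\delta\in(0,1)$, some $c$ gives limiting coverage exactly $1-\delta$. The choice $c=\sqrt{C\log(C/\delta)}$ gives limiting coverage at least $1-\delta$ throughout the class in part \textup{(2)} or \textup{(3)} of Proposition \ref{prop:law}, with the corresponding constant $C$.
\end{corollary}

Thus a single max-min computation gives an asymptotically exact CI in the setting of Corollary \ref{cor:simple}. The continuity-point hypothesis of \cite[Theorem 2]{DHZ} always holds. For a bounded range of smoothness levels, the adaptive CI of \cite[Theorem 3]{DHZ} can be calibrated without (S3). The lower bound in Proposition \ref{prop:law} shows that the order $\log^{1/2}(1/\delta)$ cannot be reduced.

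These coverage statements are pointwise in $f_0$, or along sequences satisfying Assumption \ref{as:f}. They are not uniform over all isotonic functions. Like \cite{DHZ}, we exclude lattices whose spacing is of the same order as $r_{n,k}$. In the additive model, normalization by block size is known not to be pivotal at that spacing \cite{Ren}.

\section{Uniqueness in the Gaussian max-min problem}\label{sec:unique}

The following result is the source of Theorem \ref{thm:joint}. It needs no monotonicity or smoothness of the drift.

\begin{theorem}\label{thm:unique}
Let $T_1\subset(0,\infty)^m$ and $T_2\subset[0,\infty)^m$ be compact boxes with largest points $\bar g$ and $\bar h$. On $Q\equiv[-\bar g,\bar h]$ let $\psi,p,q$ be bounded measurable functions, with $p$ and $q$ bounded below by a positive constant. Define $V$ by \eqref{def:V}. Then, almost surely, the problem
\[
\max_{g\in T_1}\min_{h\in T_2}V(g,h)
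\]
has exactly one optimal pair.
\end{theorem}

Uniqueness of the outer maximizer $g^*$ goes back to \cite[Lemma 1]{DHZ}. The new assertion is that $V(g^*,\cdot)$ has only one minimizer.

The proof splits the noise into two independent parts. The \emph{outer} part governs the increments in $g$, and the \emph{inner} part can break ties in $h$. The value of the problem is a Lipschitz function of the inner part, so it is almost surely differentiable there, and its derivative is a positive measure $\mu$ on $T_2$. This forces $g^*$ to be an approximate local maximum of the $\mu$-average over $h$ of $W([-g,h])$. Such points are rare, even though $\mu$ is not known in advance. At resolution $\rho$, the outer noise singles out a set of candidates for $g^*$ of expected size $O(\rho^{-1/8})$. At each candidate, the inner noise produces a near tie with probability $O(\rho^{1/4})$. A union bound finishes the argument.

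The ingredients have well-known origins. Differentiability of Lipschitz functions outside Gaussian null sets is due to Phelps \cite{Ph}. For a single maximum, a link between differentiability of the value and uniqueness of the optimizer appears in \cite{Pi}. The counting resembles the first moment bound for Brownian cone points \cite{Ev}, and rests on a variant of the estimate for square-root boundaries \cite{Br}. We prove the versions that we need.

\appendix

\section{Proofs in Section \ref{sec:unique}}

\subsection{Three lemmas}

The first lemma is a crude form of the modulus of continuity of the Brownian sheet \cite{OP}.

\begin{lemma}\label{lem:mod}
Let $W$ be a white noise with variance density at most $\Lambda$ on a box in $\R^m$ whose sides are at most $\Lambda$. For $\beta\in(0,1/2)$, let $H_\beta\equiv\sup_A\abs{W(A)}/\abs{A}^\beta$, where $A$ ranges over sub-boxes of positive volume. Then $\E H_\beta^\ell\le C(m,\Lambda,\beta,\ell)$ for every $\ell\ge1$.
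\end{lemma}

\begin{proof}
Extend the noise by zero to a cube of side $\Lambda$. At most $(j+1)^m2^j$ products of dyadic intervals have relative volume $2^{-j}$. Summing over all such products $A$ gives
\[
\E\sum_A\big(\abs{W(A)}/\abs{A}^\beta\big)^\ell\lesssim\sum_{j\ge0}(j+1)^m2^{j-j\ell(1/2-\beta)},
\]
which is finite for large $\ell$. An interval with dyadic endpoints is a finite union of non-overlapping dyadic intervals, at most two of each length. Taking products and summing $m$ geometric series extends the bound on the supremum to all boxes with dyadic vertices. On these boxes $W$ is therefore uniformly continuous in the vertices, and the bound passes to its continuous extension.
\end{proof}

For the rest of this appendix we work in the setting of Theorem \ref{thm:unique}. Put $\nu(g,h)\equiv\int_{[-g,h]}p$ and $\bar\nu\equiv\int_Qp$. Fix $a>0$ with $T_1\subset[2a,\infty)^m$. Let $\mathcal A$ be the $\sigma$-field generated by the noise outside $[-a\bm 1,\bar h]$, and let
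\[
B(h)\equiv W([-a\bm 1,h]),\qquad h\in T_2.
\]
Then $B$ is independent of $\mathcal A$. For $\phi\in C(T_2)$, define the H\"older norm
\[
\norm{\phi}\equiv\norm{\phi}_\infty+\sup_{h\ne h'}\frac{\abs{\phi(h)-\phi(h')}}{\norm{h-h'}_\infty^{1/4}},
\]
and write $\mu(\phi)\equiv\int\phi\,\mathrm d\mu$.

For a box $A\subset Q$, let $W_A\in C(T_2)$ be given by $W_A(h)\equiv W(A\cap\{z\le h\})$. Suppose that for each $k$ in some set $J$, the $k$-th side of $A$ lies in $(-\infty,0]$ and has length $l_k$. Then
\begin{align}\label{eqn:slab}
\norm{W_A}\le CH_\beta\prod_{k\in J}l_k^\beta,\qquad 1/4\le\beta<1/2.
\end{align}
Indeed, $\abs{A}\lesssim\prod_Jl_k$, the function $W_A$ does not depend on $h_k$ for $k\in J$, and increasing another coordinate of $h$ by $y$ adds a box of volume at most $Cy\prod_Jl_k$. Changing $g$ one coordinate at a time, we deduce that for $g,g'\in T_1$,
\begin{align}\label{eqn:holder}
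\norm{W([-g,\cdot])-W([-g',\cdot])}\le CH_\beta\norm{g-g'}_\infty^\beta.
\end{align}
In the same way, for a bounded function $\varphi$ on $Q$,
\begin{align}\label{eqn:drift}
\Big\|\int_{[-g,\cdot]}\varphi-\int_{[-g',\cdot]}\varphi\Big\|\le C\norm{\varphi}_\infty\norm{g-g'}_\infty.
\end{align}

\begin{lemma}\label{lem:diff}
Let $\Phi:C(T_2)\to\R$ be Lipschitz for the supremum norm. Almost surely there is a bounded linear functional $\mu'$ on $C(T_2)$ such that
\[
\Phi(B+\phi)=\Phi(B)+\mu'(\phi)+o(\norm{\phi})\qquad\text{as }\norm{\phi}\to0.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function that equals $1$ on $[0,\infty)^m$ and vanishes when some coordinate is below $-a/2$. Every polynomial $\phi$ satisfies
\[
\phi(h)=\int_{[-a\bm 1,h]}\partial_1\cdots\partial_m(\chi\phi),\qquad h\in T_2.
\]
Since $q$ is bounded below, the Cameron--Martin theorem shows that $B+\phi$ and $B$ have equivalent laws.

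Let $P_j\subset C(T_2)$ be the space of polynomials of degree at most $j$. Let $N_j$ be the Borel set of those $b\in C(T_2)$ for which $\phi\mapsto\Phi(b+\phi)$, as a function on $P_j$, is not differentiable at $0$. By Rademacher's theorem, for each $b$ we have $b+\phi\notin N_j$ for Lebesgue almost every $\phi\in P_j$. By Fubini's theorem, $\Prob(B+\phi\in N_j)=0$ for some $\phi\in P_j$. Hence $\Prob(B\in N_j)=0$.

Almost surely, then, the maps $\phi\mapsto(\Phi(B+y\phi)-\Phi(B))/y$ converge on all polynomials to a linear functional as $y\downarrow0$. These maps have a common Lipschitz constant, and polynomials are dense. So they converge to a bounded linear functional $\mu'$, uniformly on compact subsets of $C(T_2)$. The set $\{\norm{\phi}\le1\}$ is compact by the Arzel\`a--Ascoli theorem, which proves the lemma.
\end{proof}

A Brownian motion stays negative on $[t_0,t_1]$ with probability of order $(t_0/t_1)^{1/2}$. The next lemma shows that the exponent hardly changes when we allow an error of the kind left by Lemma \ref{lem:diff}.

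\begin{lemma}\label{lem:persist}
Let $X(t)$, $0\le t\le t_1$, be a continuous centered Gaussian process in $C(T_2)$ with independent increments and $X(0)=0$. Let $\mu$ be a probability measure on $T_2$. Suppose that, for all $t<t'$ and $\ell\ge1$,
\begin{align*}
\mathrm{Var}\,\mu\big(X(t')-X(t)\big)&\ge c_0(t'-t),\\
\E\sup_{t\le y\le t'}\norm{X(y)-X(t)}^\ell&\le C_\ell(t'-t)^{\ell/2},
\end{align*}
where $c_0>0$. For each $\eta\in(0,1/2)$ there are $\epsilon_0>0$ and $C$, depending only on $\eta$, $c_0$ and $(C_\ell)$, such that for $0<t_0<t_1$,
\[
\Prob\Big(\mu(X(t))\le\epsilon_0\big(\norm{X(t)}+\sqrt t\big)\text{ for all }t\in[t_0,t_1]\Big)\le C(t_0/t_1)^{1/2-\eta}.
\]
\end{lemma}

\begin{proof}
Let $L\ge2$ be chosen later, and put $\epsilon_0\equiv1/L$ and $y_j\equiv L^jt_0$. Let $\mathcal F_j$ be generated by $X$ up to time $y_j$, and let $E_j$ be the event that the inequality in the statement holds on $[y_j,y_{j+1}]$. Define
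\[
Z_j\equiv1+\frac{\norm{X(y_j)}}{\sqrt{y_j}},\qquad M_j\equiv\sup_{y_j\le t\le y_{j+1}}\frac{\norm{X(t)-X(y_j)}}{\sqrt{y_{j+1}}}.
\]
The variable $M_j$ is independent of $\mathcal F_j$, and $\E M_j^\ell\le C_\ell$. On $E_j\cap\{M_j\le\sqrt L\}$ we have, for $t\in[y_j,y_{j+1}]$,
\[
\mu\big(X(t)-X(y_j)\big)\le2\norm{X(y_j)}+L^{-1}(M_j+1)\sqrt{y_{j+1}}\le2Z_j\sqrt{y_j}.
\]
The left side is a deterministically time-changed Brownian motion, independent of $\mathcal F_j$, with terminal variance at least $c_0(L-1)y_j$. The reflection principle, together with Markov's inequality for $M_j$, gives
\[
\Prob(E_j|\mathcal F_j)\le CZ_jL^{-1/2},
\]
with $C$ independent of $L$.

Now $Z_{j+1}\le1+M_j+Z_jL^{-1/2}$ and $Z_j\ge1$. By H\"older's inequality,
\[
\E[\bm 1_{E_j}Z_{j+1}|\mathcal F_j]\le C(Z_jL^{-1/2})^{1-\eta}+Z_jL^{-1/2}\le C'L^{-(1-\eta)/2}Z_j,
\]
where $C'$ does not depend on $L$. Fix $L$ so that $C'\le L^{\eta/2}$, and iterate up to $J\equiv\lfloor\log_L(t_1/t_0)\rfloor$. This yields
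\[
\Prob\Big(\bigcap_{j<J}E_j\Big)\le L^{-J(1/2-\eta)}\,\E Z_0\le C(t_0/t_1)^{1/2-\eta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

Optimal pairs exist by continuity and compactness. Put $F(g)\equiv\min_{h\in T_2}V(g,h)$.

\medskip\noindent\textbf{Step 1: breaking ties with a slab.}
Let $A\subset Q$ be a box of positive volume, and let $\zeta\equiv W(A)$. Condition on the noise outside $A$. If $[-g,h]$ does not overlap $A$, then $V(g,h)$ is fixed. If $[-g,h]$ contains $A$, then $V(g,h)$ is an affine function of $\zeta$ with slope at least $1/\bar\nu$. Maxima and minima of such functions also increase at rate at least $1/\bar\nu$.

First take rationals $\theta<\theta'$ in the $k$-th side of $T_1$. Let $A$ have $k$-th side $[-\theta',-\theta]$ and all other sides $[-a,0]$. Then $\max_{g_k\ge\theta'}F(g)-\max_{g_k\le\theta}F(g)$ is strictly increasing in $\zeta$, so it is nonzero almost surely. Taking all $k,\theta,\theta'$ shows that $F$ has a unique maximizer $g^*$ almost surely.

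Next take rationals $\theta<\theta'$ in the $k_0$-th side of $T_2$, and put
\[
\Delta(g)\equiv\min_{h\in T_2:\,h_{k_0}\ge\theta'}V(g,h)-\min_{h\in T_2:\,h_{k_0}\le\theta}V(g,h).
\]
Let $A$ have $k_0$-th side $[\theta,\theta']$ and all other sides $[-a,0]$. Since $A\subset[-a\bm 1,\bar h]$ and $\zeta$ has a bounded density, for every deterministic $g\in T_1$ and every $y>0$,
\begin{align}\label{eqn:anti}
\Prob\big(\abs{\Delta(g)}\le y\,\big|\,\mathcal A\big)\le Cy,
\end{align}
with $C$ independent of $g$.

If $V(g^*,\cdot)$ has two minimizers, then $\Delta(g^*)=0$ for some $(k_0,\theta,\theta')$. The box $T_1$ is the union of finitely many relatively open faces, counting its interior and its vertices. We may therefore fix $(k_0,\theta,\theta')$ and one such face $\Gamma$, and it remains to prove
\begin{align}\label{eqn:goal}
\Prob\big(g^*\in\Gamma,\ \Delta(g^*)=0\big)=0.
\end{align}
Let $K$ be the set of coordinates that vary on $\Gamma$. If $K$ is empty, \eqref{eqn:goal} follows from \eqref{eqn:anti}, so assume it is not.

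\medskip\noindent\textbf{Step 2: a first-order condition at $g^*$.}
The process $U(g,h)\equiv\nu(g,h)V(g,h)-B(h)$ is $\mathcal A$-measurable. For $b\in C(T_2)$, define
\[
\Phi(b)\equiv\max_{g\in T_1}\min_{h\in T_2}\frac{b(h)+U(g,h)}{\nu(g,h)},
\]
and put $\tau\equiv\Phi(B)=F(g^*)$. The function $\Phi$ is Lipschitz, so Lemma \ref{lem:diff} applies conditionally on $\mathcal A$. Also $\Phi$ is nondecreasing, and $\Phi(b+y)\ge\Phi(b)+y/\bar\nu$ for constants $y>0$. The derivative $\mu'$ is therefore a positive multiple of a random probability measure $\mu$ on $T_2$.

For $g\in T_1$, put
\[
S_g\equiv\nu(g,\cdot)\big(V(g,\cdot)-\tau\big)=W([-g,\cdot])+\int_{[-g,\cdot]}(\psi-\tau)p,\qquad\phi_g\equiv S_g-S_{g^*}.
\]
By the definition of $g^*$, we have $S_{g^*}\ge0$ on $T_2$. Hence
\[
B-\phi_g+U(g,\cdot)-\tau\nu(g,\cdot)=S_g-\phi_g=S_{g^*}\ge0.
\]
Using $g$ as the outer point shows that $\Phi(B-\phi_g)\ge\tau=\Phi(B)$. By \eqref{eqn:holder} and \eqref{eqn:drift}, $\norm{\phi_g}\to0$ as $g\to g^*$. Lemma \ref{lem:diff} now gives, almost surely,
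\begin{align}\label{eqn:foc}
\mu(\phi_g)\le o(\norm{\phi_g})\qquad\text{as }g\to g^*\text{ in }T_1.
\end{align}

\medskip\noindent\textbf{Step 3: candidates on a grid.}
Fix $\eta\equiv1/(32m)$ and $\beta\in\big(1/(2+2\eta),1/2\big)$. Let $\rho\to0$ along the negative powers of $2$, and put
\[
t_0\equiv\rho^{1-\eta},\qquad t_1\equiv\rho^\eta.
\]
We may assume $t_1<a$. Let $G_\rho$ be the set of $g\in\Gamma$ such that, for each $k\in K$, the coordinate $g_k$ is a multiple of $\rho$ and $g\pm t_1e_k\in T_1$. This set has at most $C\rho^{-\#K}$ points. Any given point of $\Gamma$ is within $\rho$ of $G_\rho$ once $\rho$ is small.

For $g\in G_\rho$, $k\in K$ and $0\le t\le t_1$, let $A^\pm_{g,k}(t)$ be the following box. Its $k$-th side is the interval between $-g_k$ and $-g_k\mp t$, and its $j$-th side is $[-g_j+t_1,\bar h_j]$ for $j\ne k$. Define
\[
X^\pm_{g,k}(t)\equiv\pm W_{A^\pm_{g,k}(t)}\in C(T_2).
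\]
For fixed $g$, the $2\#K$ boxes $A^\pm_{g,k}(t_1)$ do not overlap one another or $[-a\bm 1,\bar h]$. So the $2\#K$ processes are independent and $\mathcal A$-measurable.

Each of them satisfies the hypotheses of Lemma \ref{lem:persist} for every deterministic probability measure $\lambda$ on $T_2$, with constants independent of $\lambda$, $g$ and $\rho$. For the variance bound, $\pm\lambda(X(t')-X(t))$ is the integral against $W$ of the function $z\mapsto\lambda\{h:h\ge z\}$ on a slab of width $t'-t$. This function equals $1$ when $z_j\in[-a,0]$ for all $j\ne k$. Thus we may take $c_0=a^{m-1}\inf q$. For the moment bound, stretch that slab to unit width, divide the noise by $\sqrt{t'-t}$, and apply \eqref{eqn:slab} and Lemma \ref{lem:mod} to the rescaled noise. Let $\epsilon_0$ be the constant supplied by Lemma \ref{lem:persist}.

Choose deterministic probability measures $\mu_1,\dots,\mu_I$ such that every probability measure $\lambda$ on $T_2$ satisfies, for some $i$,
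\begin{align}\label{eqn:net}
\abs{\lambda(\phi)-\mu_i(\phi)}\le\epsilon_0\norm{\phi}/2\qquad\text{for all }\phi.
\end{align}
Such a finite family is obtained by moving mass to a fine finite net of $T_2$ and rounding the weights. It does not depend on $\rho$.

Call $g\in G_\rho$ a \emph{candidate} if there is $i\le I$ such that
\[
\mu_i\big(X^\pm_{g,k}(t)\big)\le\epsilon_0\big(\norm{X^\pm_{g,k}(t)}+\sqrt t\big)
\]
for all $k\in K$, both signs, and all $t\in[t_0,t_1]$. This event belongs to $\mathcal A$. By independence and Lemma \ref{lem:persist}, its probability is at most
\[
C(t_0/t_1)^{(1-2\eta)\#K}=C\rho^{(1-2\eta)^2\#K}.
\]
The expected number of candidates is therefore at most $C\rho^{-4\eta m}=C\rho^{-1/8}$. Together with \eqref{eqn:anti}, this gives
\begin{align}\label{eqn:count}
\Prob\big(\text{some candidate }g\in G_\rho\text{ has }\abs{\Delta(g)}\le\rho^{1/4}\big)\le C\rho^{1/8}.
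\end{align}

\medskip\noindent\textbf{Step 4: a grid point near $g^*$ is a candidate.}
Fix an outcome for which $g^*\in\Gamma$, $H_\beta<\infty$ and \eqref{eqn:foc} holds. For small $\rho$, choose $g\in G_\rho$ with $\norm{g-g^*}_\infty\le\rho$. Up to sign, the function
\[
W([-(g\pm te_k),\cdot])-W([-g,\cdot])-X^\pm_{g,k}(t)
\]
is a sum of $m-1$ functions $W_A$. Each box $A$ has one side of length $t$ and another of length $t_1$, both in $(-\infty,0]$. By \eqref{eqn:slab}--\eqref{eqn:drift}, for $t\in[t_0,t_1]$,
\begin{align*}
\frac{\norm{\phi_{g\pm te_k}-X^\pm_{g,k}(t)}}{\sqrt t}
&\lesssim\frac{H_\beta\big(\rho^\beta+(tt_1)^\beta\big)+(1+\abs{\tau})t}{\sqrt t}\\
&\le H_\beta\big(\rho^{\beta-(1-\eta)/2}+\rho^{\beta(1+\eta)-1/2}\big)+(1+\abs{\tau})\rho^{\eta/2}.
\end{align*}
All three exponents are positive by the choice of $\beta$. Since $g\pm te_k\to g^*$ uniformly, \eqref{eqn:foc} gives
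\[
\mu\big(X^\pm_{g,k}(t)\big)\le o(1)\big(\norm{X^\pm_{g,k}(t)}+\sqrt t\big)
\]
as $\rho\to0$, uniformly in $k$, the sign and $t\in[t_0,t_1]$. By \eqref{eqn:net} with $\lambda=\mu$, the point $g$ is a candidate for all small $\rho$.

If also $\Delta(g^*)=0$, then $\abs{\Delta(g)}\le C(1+H_\beta)\rho^\beta\le\rho^{1/4}$ for small $\rho$, because $\beta>1/4$. So, up to a null set, the event in \eqref{eqn:goal} implies the event in \eqref{eqn:count} for all small $\rho$. By Fatou's lemma it has probability zero. \qed

\section{Proofs in Section \ref{sec:CI}}

\subsection{Proof of Theorem \ref{thm:joint}}

We reduce the problem to compact sets and apply Theorem \ref{thm:unique}. The plan of excluding long blocks and thin blocks separately is that of \cite{HZ}. We give the details because our assumptions are weaker.

Let $Z_i\equiv(X_i-x_0)/r_n$ and $D_n\equiv([0,1]^d-x_0)/r_n$. Put
\[
\nu_n(A)\equiv\omega_n^2\sum_i\bm 1_A(Z_i),\qquad W_n(A)\equiv\omega_n\sum_i\xi_i\bm 1_A(Z_i).
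\]
For $R=[-g,h]\subset D_n$ with $g,h\ge0$ and $\nu_n(R)>0$,
\[
V_n(g,h)\equiv\frac{\bar Y|_{x_0+r_nR}-f_0(x_0)}{\omega_n}=\frac{W_n(R)+\int_R\psi_n\,\mathrm d\nu_n}{\nu_n(R)}.
\]

Boxes form a VC class. Symmetrization and Dudley's entropy bound \cite[Sections 2.2, 2.3 and 2.6]{VW} therefore give the following standard inequality. For independent pairs $(Z_i,\zeta_i)$ and a box $Q$,
\begin{align}\label{eqn:max}
\E\sup_{A\subset Q}\Big|\sum_i\big(\zeta_i\bm 1_A(Z_i)-\E\zeta_i\bm 1_A(Z_i)\big)\Big|\le C_d\Big(\sum_i\E\zeta_i^2\bm 1_Q(Z_i)\Big)^{1/2},
\end{align}
where the supremum is over boxes. The Gaussian counterpart is
\begin{align}\label{eqn:maxG}
\E\sup_{A\subset Q}\abs{W(A)}\le C\abs{Q}^{1/2}.
\end{align}
It follows from Lemma \ref{lem:mod} after rescaling $Q$ to the unit cube.

\medskip\noindent\textbf{Step 1: convergence on compact sets.}
Fix $c$ and consider boxes $R$ in $Q\equiv D\cap[-c,c]^d$ that contain $0$. For large $n$, every $Z_i\in Q$ has its first $\kappa-1$ coordinates equal to zero. We may thus identify $R$ with $R\cap D_\kappa$. Uniformly in $R$,
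\begin{align}\label{eqn:lln}
\nu_n(R)\to_p\int_Rp,\qquad\int_R\psi_n\,\mathrm d\nu_n\to_p\int_R\psi p.
\end{align}
To see this, replace $\psi_n$ by $\psi$. The means converge uniformly, by continuity of $\pi$ at $\Sigma$ or as Riemann sums. The fluctuations are $\OP(\omega_n)$ by \eqref{eqn:max}.

Moreover, $W_n\rightsquigarrow W$ in the supremum norm over these boxes. We check the conditions of the functional central limit theorem \cite[Theorem 2.11.1]{VW}. The covariances converge to $\int_{R\cap R'}q$. The Lindeberg sum at level $y$ is at most $\epsilon(y/\omega_n)\E\nu_n(Q)$, which tends to $0$. Uniformly in $R$ and $R'$,
\[
\E\big(W_n(R)-W_n(R')\big)^2\lesssim\abs{R\triangle R'}+o(1).
\]
The entropy condition holds because boxes form a VC class and $\omega_n^2\sum_i\xi_i^2\bm 1_Q(Z_i)=\OP(1)$.

It follows that $V_n\rightsquigarrow V$ in the supremum norm on each compact subset of $\overline{\mathscr G}\times\overline{\mathscr H}$ on which $g+h>0$.

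\medskip\noindent\textbf{Step 2: noise on large blocks.}
Define a product measure $\lambda_n=\bigotimes_k\lambda_{n,k}$ on $D_n$ as follows. In a random design it is Lebesgue measure. In a lattice design, $\lambda_{n,k}$ gives each rescaled grid point mass $(n_kr_{n,k})^{-1}$ if $k\ge\kappa$, and mass $1$ if $k<\kappa$. In both cases $C^{-1}\lambda_n\le\E\nu_n\le C\lambda_n$.

Fix $a\in(0,1)$. Let $\mathcal R_n$ be the class of boxes in $D_n$ that contain $0$ and whose $k$-th side has $\lambda_{n,k}$-measure at least $a/2$ for every $k$. Then
\begin{align}\label{eqn:ratio}
\begin{split}
&\E\sup_{R\in\mathcal R_n}\frac{\abs{W_n(R)}}{\lambda_n(R)}\le C_a,\\
&\E\sup_{R\in\mathcal R_n}\sup_{A\subset R}\frac{\abs{\nu_n(A)-\E\nu_n(A)}}{\lambda_n(R)}\le C_a\omega_n,
\end{split}
\end{align}
where $A$ ranges over boxes. Indeed, for $j\in\mathbb Z_{\ge0}^d$, consider the boxes whose sides have measures in $[2^{j_k-1}a,2^{j_k}a)$. They all lie in one box of $\lambda_n$-measure at most $\prod_k2^{j_k+1}a$. Apply \eqref{eqn:max} there with $\zeta_i=\omega_n\xi_i$ and with $\zeta_i=\omega_n^2$. This group contributes at most $C_a2^{-\sum_kj_k/2}$ to the first expectation, and $\omega_n$ times that to the second. Summing over $j$ proves \eqref{eqn:ratio}.

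In particular, $\sup_{R\in\mathcal R_n}\abs{W_n(R)}/\nu_n(R)=\OP(1)$.

\medskip\noindent\textbf{Step 3: long blocks.}
For $c\ge1$, let $T(a,c)$ be the set of $g\ge0$ with $-g\in D_n$, $g\le c\bm 1$, and $g_k\ge a$ for all $k\ge\kappa$. Let $z^0$ be the smallest point of $D\cap[-c,c]^d$. For large $n$, any $R=[-g,h]$ with $g\in T(a,c)$ belongs to $\mathcal R_n$, and $\psi_n\ge\psi_n(z^0)$ on $R$. Hence
\begin{align}\label{eqn:lower}
\inf_{g\in T(a,c)}\inf_hV_n(g,h)\ge-\OP(1).
\end{align}

Suppose in addition that $h_k>c'\ge c$ for some $k$, which forces $k\le s$. In the lattice case take $h$ on the rescaled grid. The box $A\equiv R\cap\{z_k\ge h_k/2\}$ has $\lambda_n(A)\ge\lambda_n(R)/4$. By \eqref{eqn:ratio}, with probability tending to one, $\nu_n(A)\ge\theta\nu_n(R)$ for all such $R$, where $\theta\in(0,1)$ does not depend on $c'$. Monotonicity then gives
\begin{align}\label{eqn:avg}
\frac{1}{\nu_n(R)}\int_R\psi_n\,\mathrm d\nu_n\ge(1-\theta)\psi_n(z^0)+\theta\psi_n(z^0+c'e_k/2).
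\end{align}
By Assumption \ref{as:f}, the right side tends to $\infty$ if we let $n\to\infty$ and then $c'\to\infty$. Thus, for any $M$ and $\epsilon>0$, there is $c'$ such that for large $n$, with probability at least $1-\epsilon$,
\begin{align}\label{eqn:long}
V_n(g,h)>M\quad\text{whenever }g\in T(a,c)\text{ and }\norm{h}_\infty>c'.
\end{align}
The same statements hold with the roles of $g$ and $h$ exchanged and the sign of $V_n$ reversed. Steps 2 and 3 also apply to $V$, using Lebesgue measure on $D_\kappa$ and \eqref{eqn:maxG}.

\medskip\noindent\textbf{Step 4: thin blocks.}
Define $w$ by $w_k=0$ for $k<\kappa$, $w_k=1$ for $\kappa\le k\le s$, and $w_k=\min\{x_{0,k},1-x_{0,k}\}$ for $k>s$. Fix $c$ and $k\ge\kappa$. For $0<b\le w_k$, let $h^b$ be $w$ with its $k$-th coordinate replaced by $b$, and put
\[
\Xi_b\equiv b^{-1/2}\sup\big\{W([-g,h^b]):g\in\overline{\mathscr G},\ g\le c\bm 1,\ g_k=0\big\}.
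\]
The variable $W([0,h^b])$ has variance at least $b/C$. It is independent of the process $g\mapsto W([-g,h^b])-W([0,h^b])$, whose supremum norm over these $g$ has mean at most $C\sqrt b$ by \eqref{eqn:maxG}. Hence $\inf_b\Prob(\Xi_b\le-1)>0$.

The event that $\Xi_{1/j}\le-1$ for infinitely many $j$ therefore has positive probability. It is a tail event for the independent noises in the slabs $\{1/(j+1)\le z_k\le1/j\}$, so it has probability one. Whenever $\Xi_b\le-1$, we have $V(g,h^b)\le C-b^{-1/2}/C$ for all $g\le c\bm 1$ with $g_k=0$. The function $V(\cdot,h^b)$ is uniformly continuous on $\{g\in\overline{\mathscr G}:g\le c\bm 1\}$. So, for any $M$ and $\epsilon>0$, there are deterministic $a,b_0>0$ with
\begin{align}\label{eqn:thin}
\Prob\Big(\sup_{g\le c\bm 1,\ g_k\le a}\ \inf_{b_0\le b\le w_k}V(g,h^b)<-M\Big)>1-\epsilon.
\end{align}
By Step 1 and the portmanteau theorem, \eqref{eqn:thin} holds with $V_n$ in place of $V$ for large $n$.

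\medskip\noindent\textbf{Step 5: conclusion.}
Let $F_n(g)\equiv\inf_hV_n(g,h)$ and fix $\epsilon>0$. We choose constants in turn, so that each of the following has probability at least $1-\epsilon$ for large $n$.
\begin{enumerate}
\item By \eqref{eqn:lower}, choose $M$ such that $F_n(w)>-M$.
\item By the reflected form of \eqref{eqn:long}, choose $c\ge1$ such that $F_n(g)\le V_n(g,w)<-M$ whenever $\norm{g}_\infty>c$.
\item By \eqref{eqn:thin}, choose $a<\min_{k\ge\kappa}w_k$ such that $F_n(g)<-M$ whenever $g\le c\bm 1$ and $g_k\le a$ for some $k\ge\kappa$.
\item By Step 1 and \eqref{eqn:long}, choose $c'\ge c$ such that $V_n(g,h)>V_n(g,w)$ whenever $g\in T(a,c)$ and $\norm{h}_\infty>c'$.
\end{enumerate}
In the lattice case, the long vertex in (2) and (4) is taken on the grid. Choose the constants so that the same four statements hold for $V$.

On these events, every optimal pair of the max-min problem is an optimal pair of the problem restricted to $T_1\equiv T(a,c)$ and $T_2\equiv\{h:\norm{h}_\infty\le c'\}$, and the two values agree. In particular, its first $\kappa-1$ coordinates vanish for large $n$. For $V$, the optimal pairs of the restricted problem are also optimal for the full problem. Since $\epsilon$ is arbitrary, Theorem \ref{thm:unique} gives the almost sure existence and uniqueness of $(g^-,h^-)$. The min-max problem is treated by the reflection $z\mapsto-z$, $V\mapsto-V$.

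Suppose functions $v_n$ converge uniformly on $T_1\times T_2$ to a continuous $v$. Then their max-min values converge, and every limit point of optimal pairs for $v_n$ is an optimal pair for $v$. If $v$ has only one optimal pair, the optimal pairs converge to it. Combine this with Step 1 and the almost sure representation theorem, applied on the union of the compact sets for the two signs. We obtain joint convergence of the values and optimal pairs of the restricted problems. Letting $\epsilon\downarrow0$ removes the restriction.

Finally, $\omega_n^2N^\bullet$ is the $\nu_n$-measure of the rescaled block. The remaining assertions follow from \eqref{eqn:lln}. \qed

\subsection{Proof of Theorem \ref{thm:pivot} and Corollaries \ref{cor:conj} and \ref{cor:simple}}

\begin{proof}[Proof of Theorem \ref{thm:pivot}]
We use Brownian scaling, as in \cite{DHZ}. Since $p=\pi(x_0)$ and $q=\pi(x_0)\sigma^2(x_0)$ are constant, the limit in \eqref{eqn:general} has the law of
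\[
\sigma(x_0)\cdot\LL^\bullet\big(\sqrt{\pi(x_0)}\,\psi/\sigma(x_0)\big).
\]
Now let $p=q=1$. Take $\gamma\in(0,\infty)^m$ with $\gamma_k=1$ for $k>s$, and put $\bar\gamma\equiv\prod_k\gamma_k$. Then $A\mapsto\bar\gamma^{-1/2}W(\gamma A)$ is a standard white noise on $D_\kappa$. So $\bar\gamma^{1/2}V(\gamma g,\gamma h)$ is the process \eqref{def:V} with drift $\bar\gamma^{1/2}\psi(\gamma\,\cdot)$. This change multiplies the values by $\bar\gamma^{1/2}$ and divides the volumes of the optimal blocks by $\bar\gamma$. Hence, jointly in $\bullet$,
\[
\LL^\bullet(\psi)=_d\LL^\bullet\big(\bar\gamma^{1/2}\psi(\gamma\,\cdot)\big).
\]
For a homogeneous $\psi$, the choice $\gamma_k=y^{1/\alpha_k}$, $\kappa\le k\le s$, gives
\begin{align}\label{eqn:scale}
\LL^\bullet(\psi)=_d\LL^\bullet(t\psi)\qquad\text{for all }t>0.
\end{align}
Since $\psi(\gamma\,\cdot)$ is again homogeneous, the last two displays prove the invariance and identify the limit.

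For the variance estimator, apply \eqref{eqn:max} with $\zeta_i=\omega_n^2\xi_i^2\bm 1_{\abs{\xi_i}\le M}$. On a bounded box, the discarded terms have total mean at most $C\epsilon(M)$. Letting $n\to\infty$ and then $M\to\infty$ gives
\[
\omega_n^2\sum_i\xi_i^2\bm 1_R(Z_i)\to_p\int_Rq,
\]
uniformly over the boxes in \eqref{eqn:lln}. By Theorem \ref{thm:joint}, the average of $\xi_i^2$ over $\hat B^\bullet$ therefore tends to $\sigma^2(x_0)$ in probability. Also $\max_{X_i\in\hat B^\bullet}\abs{f_0(X_i)-\hat f_n^\bullet(x_0)}=\OP(\omega_n)$. The triangle inequality now gives $\hat\sigma_\bullet\to_p\sigma(x_0)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:conj} and \ref{cor:simple}]
By \cite[Lemma 1]{HZ}, condition (S1) has three consequences. Each $\alpha_k$ with $k\le s$ is odd, $\partial_k^{\alpha_k}f_0(x_0)>0$, and the Taylor coefficients with $0<\sum_kj_k/\alpha_k<1$ vanish. So, for any $\omega_n\to0$ and $r_{n,k}=\omega_n^{1/\alpha_k}$, the functions $\psi_n$ converge locally uniformly to the homogeneous polynomial
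\[
\psi(z)=\sum_{\sum_kj_k/\alpha_k=1}\frac{\partial^{\bm j}f_0(x_0)}{\bm j!}z^{\bm j}.
\]
As a polynomial in $z_k$, it has odd degree $\alpha_k$ and a positive constant leading coefficient. Thus Assumption \ref{as:f} holds. Assumption \ref{as:xi} is immediate from (S2).

In the random design, Assumption \ref{as:X} holds with $\omega_n=n^{-1/(2+\sum_{k\le s}\alpha_k^{-1})}$. In the lattice design take $\omega_n=n^{-\vartheta_\kappa}$. Then $\omega_n^2\prod_{k\ge\kappa}n_kr_{n,k}\to1$, and
\[
n_kr_{n,k}\sim n^{(\alpha_k\beta_k-\vartheta_\kappa)/\alpha_k},\qquad k\le s.
\]
The sequence $\vartheta_\ell$ decreases strictly for $\ell>s$, so $\kappa\le s+1$. For $\ell\le s$, the number $\vartheta_\ell$ is an average, with positive weights, of $\alpha_\ell\beta_\ell$ and $\vartheta_{\ell+1}$, where $\vartheta_{d+1}=0$. Uniqueness of the maximizer therefore gives $\alpha_\kappa\beta_\kappa>\vartheta_\kappa$, and $\alpha_{\kappa-1}\beta_{\kappa-1}<\vartheta_\kappa$ if $\kappa>1$. Since $\alpha_k\beta_k$ is nondecreasing, Assumption \ref{as:X} follows.

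Under (S3), $\psi$ has the additive form in Theorem \ref{thm:pivot}. This proves Corollary \ref{cor:conj}. Corollary \ref{cor:simple} is the case of Theorem \ref{thm:pivot} with $s=d$, $\omega_n=r_{n,k}=n^{-1/(d+2)}$ and $\psi$ linear.
\end{proof}

\subsection{Proof of Proposition \ref{prop:law}}

\noindent\textbf{Absolute continuity and the lower bound.}
Consider the two restricted problems for $V$ from Step 5 above, and let $Q\subset D_\kappa$ be a compact box containing all their blocks. Put
\[
\zeta\equiv\int_Q(p/q)\,\mathrm dW\Big/\int_Q(p^2/q).
\]
Then $\mathrm{Cov}(V(g,h),\zeta)=\mathrm{Var}(\zeta)$ whenever $[-g,h]\subset Q$. So on these blocks the process $V-\zeta$ is independent of $\zeta$. It determines the optimal pairs, and adding $\zeta$ shifts each value by $\zeta$. Given $V-\zeta$, the restricted version of the limit in \eqref{eqn:general} is thus normal with positive variance. It agrees with the unrestricted version with probability arbitrarily close to one, which proves (1).

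When $s=0$ and $p=q=1$, we may take $Q=D$ and impose no restriction. Then $\LL^\bullet_{\bm\alpha}=S(S'+\zeta)$, where $\zeta$ is standard normal and independent of $(S,S')$, and $S=\abs{R^\bullet}^{1/2}>0$. Choose $c>0$ with $\Prob(S\ge c)\ge1/2$. A shift can only increase the two-sided tail of a centered normal variable, so
\[
\Prob(\abs{\LL^\bullet_{\bm\alpha}}>t)\ge\Prob(\abs{\zeta}>t/c)/2.
\]
This is the lower bound in (2).

\medskip\noindent\textbf{A growth property of the drift.}
From now on $p=q=1$. Write $\bar\psi(g,h)$ for the average of $\psi$ over $[-g,h]$, and put $\ell(g,h)\equiv\max\{1,\norm{g+h}_\infty\}$. Both quantities depend only on the coordinates $\kappa,\dots,s$.

Every $\psi$ in (2) or (3) is odd. For the polynomials this holds because $\sum_kj_k/\alpha_k=1$, with all $\alpha_k$ odd, forces $\sum_kj_k$ to be odd. Hence $\bar\psi(g,h)=-\bar\psi(h,g)$. With $w$ as in Step 4 above, we claim that for each $M\ge0$ there is $C_M$, uniform over the class considered, such that
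\begin{align}\label{eqn:growth}
\bar\psi(g,w)\ge-M\quad\Longrightarrow\quad\bar\psi(g,h)\ge\ell(g,h)/C_M-C_M\ \text{ for all }h.
\end{align}

For $\psi_{\bm\alpha}$ we have $\bar\psi(g,h)=\sum_k\chi_k(g_k,h_k)$, where
\[
\chi_k(x,y)\equiv\frac{y^{\alpha_k+1}-x^{\alpha_k+1}}{x+y}.
\]
Since $\chi_k(x,1)\le1$, the hypothesis of \eqref{eqn:growth} gives $\chi_k(g_k,1)\ge-M-d$ for each $k$. Therefore $g_k^{\alpha_k}\le M'\equiv1+2(M+d)$, and also $g_k\le M'$ because $\alpha_k\ge1$. Treating $h_k\ge M'$ and $h_k<M'$ separately gives $\chi_k(g_k,h_k)\ge h_k/2-2M'$. This proves \eqref{eqn:growth} uniformly in $\bm\alpha$.

In (3) there are finitely many $\bm\alpha$, so fix one. By Theorem \ref{thm:pivot} we may normalize $\psi$ so that $\psi(ye_k)=y^{\alpha_k}$ for $\kappa\le k\le s$. The nondecreasing $\bm\alpha$-homogeneous polynomials with this normalization have bounded coefficients. If not, dividing by the largest absolute coefficient and passing to a limit would give a nonzero nondecreasing polynomial $P$ that vanishes on all the axes. No such $P$ exists. By induction on the number of variables, $P(z',0)$ vanishes identically, and for $z'>0>y$,
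\[
0=P(0,y)\le P(z',y)\le P(z',0)=0.
\]
So $P$ vanishes on an open set, and hence everywhere.

Consequently $\psi(z+ye_k)=y^{\alpha_k}+O(1+\abs{y}^{\alpha_k-1})$, uniformly over the normalized class and over bounded $z$. The averaging argument behind \eqref{eqn:avg}, with $\theta=1/4$ and $c'$ replaced by the largest $h_k$, gives
\[
\bar\psi(g,h)\ge\ell(g,h)/C_c-C_c\qquad\text{whenever }g\le c\bm 1.
\]
By oddness, $\bar\psi(g,w)\le C-\ell(g,w)/C$. The hypothesis of \eqref{eqn:growth} therefore bounds $g$, and \eqref{eqn:growth} follows from the last display.

\medskip\noindent\textbf{The upper bounds.}
Let $v_0\equiv\prod_{k\ge\kappa}w_k$, and define
\[
\mathcal N\equiv\sup\bigg\{\frac{\abs{W(R)}}{\abs{R}\sqrt{\ell(g,h)}}:R=[-g,h]\subset D_\kappa,\ g,h\ge0,\ \abs{R}\ge v_0\bigg\}.
\]
Group the boxes by the vector $j\in\mathbb Z^m$ for which their sides have lengths in $[2^{j_k},2^{j_k+1})$, and put $J\equiv\max\{0,\max_kj_k\}$. A nonempty group has $\sum_kj_k\ge-C$. So there are at most $C(J+1)^m$ nonempty groups for each $J$. By \eqref{eqn:maxG}, each contributes at most $C2^{-J/2}$ to $\E\mathcal N$, and hence $\E\mathcal N\le C$. The Gaussian variables in the supremum have variance at most $1/v_0$. Gaussian concentration now gives
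\begin{align}\label{eqn:N}
\Prob(\mathcal N>t)\le Ce^{-t^2/C},\qquad C=C(d,x_0).
\end{align}

Fix $t>0$. By \eqref{eqn:scale}, $\LL^\bullet(\psi)$ has the law of $t\abs{R^\bullet}^{1/2}\CC^\bullet$, where the blocks and values are now those of the process
\[
V^{(t)}(g,h)\equiv\frac{W([-g,h])}{t\,\abs{[-g,h]}}+\bar\psi(g,h).
\]
We show that $\abs{R^\bullet}$ and $\abs{\CC^\bullet}$ are bounded by a constant on the event $\{\mathcal N\le t\}$.

On this event, $\abs{V^{(t)}-\bar\psi}\le\sqrt\ell$ for all blocks of volume at least $v_0$. These include the blocks with $g=w$ or $h=w$. Since $\bar\psi(w,w)=0$, the bound \eqref{eqn:growth} and oddness give
\[
V^{(t)}(w,h)\ge\ell(w,h)/C-C,\qquad V^{(t)}(g,w)\le C-\ell(g,w)/C.
\]
Hence $-C\le\CC^-\le\CC^+\le C$. From $V^{(t)}(g^-,w)\ge\CC^-$ we obtain $\ell(g^-,w)\le C$, and then $\bar\psi(g^-,w)\ge-C$. Likewise $\ell(w,h^+)\le C$, so $\abs{R^\circ}\le C$.

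If $\abs{R^-}\ge v_0$, a second use of \eqref{eqn:growth} gives
\[
C\ge V^{(t)}(g^-,h^-)\ge\ell(g^-,h^-)/C-C-\sqrt{\ell(g^-,h^-)},
\]
which bounds $\ell(g^-,h^-)$. So $\abs{R^-}\le C$ in all cases, and $\abs{R^+}\le C$ by symmetry.

We conclude that $\Prob(\abs{\LL^\bullet(\psi)}>Ct)\le\Prob(\mathcal N>t)$. By \eqref{eqn:N}, this proves the upper bounds in (2) and (3). \qed

\end{document}
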